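\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{notation}{Notation}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\algnewcommand\INPUT{\item[\textbf{Input:}]}
\algnewcommand\OUTPUT{\item[\textbf{Output:}]}
\algnewcommand\PROCEDURE{\item[\textbf{Procedure:}]}
\algnewcommand\COMPLEXITY{\item[\textbf{Complexity:}]}

\newcommand{\R}{\mathrm{R}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
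\newcommand{\Der}{\mathrm{Der}}

\begin{document}

\title[Persistent homology via algebraic skeleta]{Persistent homology of semi-algebraic sets via algebraic skeleta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Basu and Karisani that the barcodes, in dimensions at most $\ell$, of a polynomial on a closed and bounded semi-algebraic subset of $\R^k$ can be computed with complexity $(sd)^{k^{O(\ell)}}$. A three-term recursion produces a real algebraic set of dimension at most $\ell+1$ that carries the required homology, and we triangulate the part of this set lying in the given one. The proof uses no roadmap algorithm, covers by contractible sets, simplicial replacement or Whitney stratifications.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Throughout, $\R$ is a real closed field, $\D\subset\R$ is an ordered domain, and homology has rational coefficients. Let $S\subset\R^k$ be a closed and bounded semi-algebraic set described by $s$ polynomials of degree at most $d$. A triangulation turns questions about the homology of $S$ into linear algebra, but computing one costs $(sd)^{2^{O(k)}}$ by the known methods. Singly exponential algorithms were found first for the number of connected components \cite{Canny}, then for the first Betti number \cite{BPR-betti}, and then for the first $\ell$ Betti numbers \cite{Basu-first}.

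A polynomial $P$ filters $S$ by its sub-level sets. The \emph{barcode} of this filtration records the values of $P$ at which homology classes appear and disappear. Basu and Karisani \cite{BK} proved the following.

\begin{theorem*}[cf.\ Theorem~\ref{thm:main}]
For every fixed $\ell$, the barcodes of $P$ on $S$ in dimensions $0,\ldots,\ell$ can be computed with complexity singly exponential in $k$.
\end{theorem*}

Their proof first makes the filtration finite, using Thom's isotopy lemma over a field of Puiseux series in $s+2$ infinitesimals. It then invokes the simplicial replacement theorem of \cite{BK-replacement}. That theorem rests on a recursion over covers by contractible sets, and the covers in turn come from a parametrized roadmap algorithm \cite{BPR-betti}. Our aim is a proof that needs none of these constructions.

\subsection{Summary of the main contributions}
\begin{enumerate}[1.]
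\item We compute, with singly exponential complexity for fixed $m$, a real algebraic set $Z$ such that $\dim Z\le m$ and $\HH_p(S,S\cap Z)=0$ for $p\le m$ (Theorem~\ref{thm:skeleton}). Its equation comes from the recursion
\[
G_{j-1,q}=G_{j,q-1}\,\bigl(G_{j,q}+g_{j,q}^2\bigr),
\]
where $g_{j,q}$ is a discriminant of the projection to $\R^j$. Correctness is one Mayer--Vietoris argument along a line.
\item We deduce the theorem of Basu and Karisani, over every real closed field and with the same bound. The discriminant used to build $Z$ also makes the filtration finite. Since $Z$ has small dimension, the ordinary triangulation algorithm finishes the computation.
\end{enumerate}
The results we quote are textbook facts, listed in Section~\ref{subsec:prelim}. The only singly exponential algorithm among them is the elimination of one block of existential quantifiers.

\subsection{Definition of complexity}
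As in \cite{BK,BPR}, the complexity of an algorithm is the number of arithmetic operations and comparisons it performs in $\D$. In all bounds we take $s,d,k\ge2$. An exponent $O(\ell)$ stands for $O(\ell+1)$, so that it makes sense for $\ell=0$, and likewise for $O(m)$. All implied constants are absolute.

\subsection{Prior and related work}
Besides \cite{BK}, the other proof of Theorem~\ref{thm:main} known to us is that of Banerjee and Basu \cite{BB}. It extends to several filtering functions, and it too uses covers by contractible sets.

The closest work to ours is that of Basu and Percival \cite{BP}. Motivated by Nori's Basic Lemma \cite{Nori}, they conjectured that subsets like $S\cap Z$ can be computed with singly exponential complexity, and they proved this for $m\le1$. They also observed that such subsets, once triangulated, would give another way to compute the first few Betti numbers. We follow that plan. What is new here is the construction for arbitrary $m$, which we have not found in the literature.

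Several ingredients have earlier sources. Sweeping out a set in the general fibers and recursing in the special ones is the pattern of Canny's roadmap \cite{Canny}. Making polynomials monic by linear substitutions comes from the classical proof of the triangulation theorem. Computing the critical values of a perturbed set and then removing the perturbation is the method of \cite{BV}, also used in \cite{BK}. The fact that a common perturbation of all the inequalities is regular, with finitely many exceptions, appears in \cite{BHP}; we include a short proof. From \cite{BK} we also take the passage to a finite filtration, and the use of Thom's lemma to describe its terms by closed formulas.

\medskip
Section~\ref{sec:precise} contains the definitions and statements. In Section~\ref{sec:geometry} we prove the two geometric propositions that we need. Section~\ref{sec:algorithms} gives the algorithms and proves the theorems, and Section~\ref{sec:future} lists some open questions.

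\section{Precise definitions and statements of the main results}
\label{sec:precise}

\subsection{Persistent homology and barcodes}
We use the homology of closed and bounded semi-algebraic sets defined through triangulations \cite{DK}, \cite[Chapter 6]{BPR}. Over $\mathbb{R}$ it is singular homology. Finitely many such sets can be triangulated simultaneously. Hence the exact sequences of pairs and triples, the relative Mayer--Vietoris sequence, and the excision isomorphism $\HH_*(A\cup B,B)\cong\HH_*(A,A\cap B)$ hold for them without further hypotheses.

Let $S\subset\R^k$ be closed, bounded and semi-algebraic, and let $P$ be a polynomial. Put $S_{P\le t}=\{x\in S\mid P(x)\le t\}$. For $p\ge0$, let $V_t=\HH_p(S_{P\le t})$, and for $a\le b$ let $\iota^{a,b}:V_a\to V_b$ be induced by inclusion. The following is the definition of \cite{BK}. (The indices $\pm\infty$ allowed there change nothing, since $S_{P\le t}$ is constant near each of them.)

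\begin{definition}[Barcode]
\label{def:barcode}
For $a\le b$ in $\R$, let $M^{a,b}=\bigcup_{a'<a}(\iota^{a,b})^{-1}(\mathrm{Im}\,\iota^{a',b})$, a subspace of $V_a$. For $a<b$ in $\R$ set
\[
\mu_p^{a,b}=\dim\Bigl(M^{a,b}\Big/\bigcup_{a\le b'<b}M^{a,b'}\Bigr),\qquad
\mu_p^{a,\infty}=\dim\Bigl(V_a\Big/\bigcup_{b'\ge a}M^{a,b'}\Bigr).
\]
The \emph{barcode} $\cB_p(S,P)$ is the set of triples $(a,b,\mu_p^{a,b})$ with $a<b\le\infty$ and $\mu_p^{a,b}>0$.
\end{definition}

\subsection{Main results}
\begin{notation}
For a finite set $\cQ$ of polynomials, a \emph{$\cQ$-closed formula} is one built with $\wedge$ and $\vee$ from atoms $Q\le0$ and $Q\ge0$, $Q\in\cQ$. The set it defines is a \emph{$\cQ$-closed set}.
\end{notation}

\begin{theorem}[Basu--Karisani]
\label{thm:main}
There is an algorithm whose input is
\begin{enumerate}[1.]
\item a set $\cP\subset\D[X_1,\ldots,X_k]$ of at most $s$ polynomials of degree at most $d$;
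\item a $\cP$-closed formula $\phi$ defining a bounded set $S\subset\R^k$;
\item a polynomial $P\in\D[X_1,\ldots,X_k]$ of degree at most $d$;
\item an integer $\ell\ge0$;
\end{enumerate}
and which computes $\cB_p(S,P)$ for $0\le p\le\ell$ with complexity $(sd)^{k^{O(\ell)}}$. The finite endpoints of the bars are given by Thom encodings over $\D$.
\end{theorem}

We derive it from the following result.

\begin{theorem}
\label{thm:skeleton}
Given $m\ge0$ and a set $\cQ\subset\D[X_1,\ldots,X_k]$ of at most $s$ polynomials of degree at most $d$, one can compute $G\in\D[X_1,\ldots,X_k]$ whose zero set $Z\subset\R^k$ satisfies $\dim Z\le m$ and
\[
\HH_p(K,K\cap Z)=0\quad\text{for all $p\le m$ and all bounded $\cQ$-closed sets $K$.}
\]
The complexity and the degree of $G$ are bounded by $(sd)^{k^{O(m)}}$.
\end{theorem}

\section{Discriminants and skeleta}
\label{sec:geometry}

\subsection{Preliminaries}
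\label{subsec:prelim}
Besides the Tarski--Seidenberg principle and elementary properties of semi-algebraic sets (dimension, choice, piecewise differentiability; see \cite{BCR,vdD}), we use four classical results. In the first two, sets are given by quantifier-free formulas involving in all at most $s$ polynomials over $\D$ of degree at most $d$.

\begin{enumerate}[(F1)]
\item \emph{Elimination} \cite[Theorem 14.16]{BPR}. A quantifier-free formula for a coordinate projection of a set in $\R^n$ can be computed with complexity $(sd)^{n^{O(1)}}$. The number and the degrees of its polynomials obey the same bound.
\item \emph{Triangulation} \cite[Theorem 5.43]{BPR}; for the complexity see \cite{SS,Basu-survey}. Given closed and bounded sets $W_0\subset\cdots\subset W_N\subset\R^n$, one can compute with complexity $((N+1)sd)^{2^{O(n)}}$ a simplicial complex triangulating $W_N$, together with subcomplexes corresponding to the $W_i$. Its size obeys the same bound.
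\item \emph{Thom's lemma} \cite[Lemma 5.33 and Chapter 10]{BPR}. Let $g\in\D[T]$ be non-constant, and let $\Der(g)$ consist of $g$ and its non-zero derivatives. The roots of these polynomials cut $\R$ into points and open intervals. Each piece is defined by a sign condition on $\Der(g)$, and its closure by the relaxed sign condition. The ordered list of these conditions, which contains Thom encodings of the roots, can be computed with complexity $(\deg g)^{O(1)}$.
\item \emph{Hardt triviality} \cite[Theorem 9.3.2]{BCR}. A continuous semi-algebraic map is semi-algebraically trivial, compatibly with finitely many given semi-algebraic subsets, over each piece of some finite semi-algebraic partition of its target.
\end{enumerate}

If the projection in (F1) has empty interior, then the product of the non-zero polynomials in its formula vanishes on it. Indeed, the formula has a constant truth value near any point where the product does not vanish. Recall also that a non-zero polynomial of degree $\delta$ in $n$ variables does not vanish on all of $\{0,\ldots,\delta\}^n$.

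We record two standard consequences of (F4).

\begin{lemma}
\label{lem:hardt}
\begin{enumerate}[(a)]
\item Let $f$ be a continuous semi-algebraic function on a closed and bounded semi-algebraic set $A$, and put $A^e=\{x\in A\mid f(x)\le e\}$. Then $\HH_*(A^e,A^0)=0$ for all small enough $e>0$.
\item In a semi-algebraic family of closed and bounded pairs $(A_c,B_c)$ defined over $\Q$, the condition $\HH_*(A_c,B_c)=0$ is expressed by a first-order formula in $c$, the same over all real closed fields.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Choose $e_0>0$ such that $f$ is trivial over $(0,e_0]$. Then $\HH_*(A^e,A^0)\to\HH_*(A^{e_0},A^0)$ is an isomorphism for $0<e\le e_0$. A triangulation of $(A^{e_0},A^0)$ provides a closed neighborhood $U$ of $A^0$ in $A^{e_0}$ that deformation retracts onto $A^0$. For small $e$ we have $A^e\subset U$, so the isomorphism factors through $\HH_*(U,A^0)=0$.

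(b) Trivialize the family over the field of real algebraic numbers, and triangulate one fiber over each piece. These homeomorphisms extend to every real closed field, so the condition holds exactly on a fixed union of pieces.
\end{proof}

\subsection{Outline of the construction}
For $0\le j\le k$, let $\pi_j:\R^k\to\R^j$ be the projection to the first $j$ coordinates. For $K\subset\R^k$, $I\subset\R^j$ and $y\in\R^j$, write $K_I=K\cap\pi_j^{-1}(I)$ and $K_y=K_{\{y\}}$.

We build skeleta in all the fibers of $\pi_j$ at once, for $j=k,k-1,\ldots,0$. A fiber of $\pi_{j-1}$ is a one-parameter family of fibers of $\pi_j$. Its $q$-skeleton will consist of the $(q-1)$-skeleta of all these fibers, together with the $q$-skeleta of finitely many special ones. The special fibers are located by a discriminant that involves the $(q-1)$-skeleton but \emph{not} the $q$-skeleton. Quantifier elimination is therefore nested only $m+1$ deep, although there are $k$ projections.

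\subsection{Discriminants}

\begin{definition}
\label{def:disc}
Let $\cQ\subset\D[X_1,\ldots,X_k]$ be finite and $1\le j\le k$. We call a non-zero $g\in\D[X_1,\ldots,X_j]$ a \emph{discriminant of $\cQ$ over $\R^j$} if
\[
\HH_*(K_{[a,b]},K_a)=0
\]
for every bounded $\cQ$-closed set $K$ and every line segment $[a,b]\subset\R^j$ such that $g$ has no zero on $[a,b]\setminus\{a\}$.
\end{definition}

\begin{proposition}
\label{prop:disc}
If $\cQ$ has at most $s$ elements, of degree at most $d$, then a discriminant of $\cQ$ over $\R^j$ can be computed with complexity $(sd)^{k^{O(1)}}$. Its degree obeys the same bound.
\end{proposition}

The proof uses a version of the first lemma of Morse theory.

\begin{lemma}
\label{lem:flow}
Let $f(t,w)$ be obtained by taking maxima and minima of polynomials $Q_1,\ldots,Q_r$ on $\R\times\R^n$. Let $B\subset\R^n$ be a closed ball, $C=[0,1]\times B$, $e\in\R$, and $F=\{x\in C\mid f(x)\le e\}$. Suppose that
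\begin{enumerate}[(i)]
\item $F$ does not meet $[0,1]\times\partial B$;
\item for every $x\in C$, the convex hull of $\{\nabla_wQ_i(x)\mid Q_i(x)=e\}$ does not contain $0$.
\end{enumerate}
Then $\HH_*(F,F_0)=0$, where $F_0=F\cap\{t=0\}$.
\end{lemma}

\begin{proof}
Fix $n$, $r$, the degrees and the max-min expression. By Lemma~\ref{lem:hardt}(b) the statement is then a first-order sentence, so we may assume $\R=\mathbb{R}$.

Let $x\in C$. By (ii) there is $u\in\mathbb{R}^n$ with $\nabla_wQ_i(x)\cdot u<0$ whenever $Q_i(x)=e$. After multiplying $u$ by a large constant, the vector $v=(-1,u)$ satisfies
\begin{equation}
\label{eqn:inward}
dQ_i(v)<0\quad\text{whenever } Q_i=e
\end{equation}
at $x$, and hence at all nearby points. A partition of unity gives a smooth vector field $v$ on a neighborhood of $C$ that has $t$-component $-1$ and satisfies \eqref{eqn:inward} everywhere.

A forward trajectory of $v$ cannot leave any set $\{Q_i\le e\}$. So it cannot leave $\{f\le e\}$, which is formed from these sets by unions and intersections. By (i), the trajectory from $(t,w)\in F$ stays in the compact set $F$ until time $t$, when it reaches $F_0$. Flowing for time $\theta t$, $0\le\theta\le1$, is a deformation retraction of $F$ onto $F_0$.
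\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:disc}]
We may assume $\cQ=-\cQ$. Write $x=(y,w)\in\R^j\times\R^{k-j}$. Let $\Sigma$ be the set of $(y,e)\in\R^j\times\R$ for which there are $Q_0,\ldots,Q_k\in\cQ$ (not necessarily distinct), a point $w$, and $\lambda_0,\ldots,\lambda_k\ge0$ with
\begin{equation}
\label{eqn:critical}
Q_0(y,w)=\cdots=Q_k(y,w)=e,\qquad \sum_i\lambda_i=1,\qquad \sum_i\lambda_i\nabla_wQ_i(y,w)=0 .
\end{equation}

For each $y$, only finitely many $e$ satisfy $(y,e)\in\Sigma$. Otherwise, for one choice of the $Q_i$, the system \eqref{eqn:critical} would be solvable for all $e$ in an interval. On a smaller interval we could take $w=w(e)$ semi-algebraic and differentiable. Differentiating $Q_i(y,w(e))=e$ gives $\nabla_wQ_i\cdot w'(e)=1$ for every $i$, which contradicts the last two equations of \eqref{eqn:critical}.

Thus $\Sigma$ has empty interior. It is the projection of a set described by $s^{O(k)}$ polynomials of degree at most $d$ in $2k+2$ variables. So (F1) yields, within the stated bounds, a non-zero polynomial $\Delta(Y,E)$ vanishing on $\Sigma$. Write
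\[
\Delta=E^{\nu}\bigl(g(Y)+E\,\Delta_1(Y,E)\bigr),\qquad g\ne0 .
\]
We show that $g$ is a discriminant. Let $K$ and $[a,b]$ be as in Definition~\ref{def:disc}, with $a\neq b$. We have $K=\{f\le0\}$, where $f$ is obtained from elements of $\cQ$ by maxima and minima.

\emph{Case 1: $g(a)\ne0$.} Choose a closed ball $B\subset\R^{k-j}$ such that $K\subset\R^j\times(B\setminus\partial B)$, and put $F=\{x\in[a,b]\times B\mid f(x)\le e\}$, with $e>0$ small. Since $f$ is bounded below by a positive element on $[a,b]\times\partial B$, condition (i) of Lemma~\ref{lem:flow} holds. Since $|g|$ has a positive minimum on $[a,b]$, we have $\Delta(y,e)\neq0$, and so $(y,e)\notin\Sigma$, for all $y\in[a,b]$. By Carath\'eodory's theorem this gives (ii). Hence $F_a\hookrightarrow F$ is an isomorphism in homology. By Lemma~\ref{lem:hardt}(a), so are $K_a\hookrightarrow F_a$ and $K_{[a,b]}\hookrightarrow F$. Therefore so is $K_a\hookrightarrow K_{[a,b]}$.

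\emph{Case 2: $g(a)=0$.} Apply Lemma~\ref{lem:hardt}(a) to the affine parameter of the segment, viewed as a function on $K_{[a,b]}$. It gives $a'\in(a,b)$ with $\HH_*(K_{[a,a']},K_a)=0$. By excision and Case 1,
\[
\HH_*(K_{[a,b]},K_{[a,a']})\cong\HH_*(K_{[a',b]},K_{a'})=0 .
\]
The exact sequence of the triple finishes the proof.
\end{proof}

\subsection{Skeleta}
Fix a finite set $\cQ\subset\D[X_1,\ldots,X_k]$.

\begin{definition}
\label{def:skeleton}
An algebraic set $Z\subset\R^k$ is a \emph{$q$-skeleton over $\R^j$} if, for every $y\in\R^j$, we have $\dim Z_y\le q$ and
\[
\HH_p(K_y,K_y\cap Z)=0\quad\text{for all $p\le q$ and all bounded $\cQ$-closed sets $K$.}
\]
\end{definition}

The empty set, of dimension $-1$, is a $(-1)$-skeleton over every $\R^j$. The whole space $\R^k$ is a $q$-skeleton over $\R^k$ for every $q\ge0$. Theorem~\ref{thm:skeleton} asks for an $m$-skeleton over $\R^0$.

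\begin{proposition}
\label{prop:step}
Let $1\le j\le k$ and $q\ge0$. Let $Z'\subset Z''$ be a $(q-1)$-skeleton and a $q$-skeleton over $\R^j$, with $Z'=\{G'=0\}$. Let $g$ be a discriminant of $\cQ\cup\{G'\}$ over $\R^j$ whose leading coefficient in $X_j$ is a non-zero constant. Then
\[
Z=Z'\cup\bigl(Z''\cap\{g=0\}\bigr)
\]
is a $q$-skeleton over $\R^{j-1}$.
\end{proposition}

\begin{proof}
Fix $y\in\R^{j-1}$ and identify the line $\{y\}\times\R\subset\R^j$ with $\R$. On this line $g$ has finitely many roots. We have $Z_t=Z''_t$ if $t$ is a root, and $Z_t=Z'_t$ otherwise. In particular $\dim Z_y\le q$.

Let $K$ be bounded and $\cQ$-closed, and put $A=K\cap Z$ and $A'=K\cap Z'$. For a point or closed interval $I$ of the line, write $h_p(I)=\HH_p(K_I,A_I)$. Let $c_0<\cdots<c_r$ be the roots of $g$ together with two further points $c_0,c_r$, taken so far out that $K_y$ lies over $(c_0,c_r)$. By hypothesis, for all $p\le q$,
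\begin{equation}
\label{eqn:points}
h_p(c_i)=0\ \text{ for every $i$},\qquad h_{p-1}(t)=0\ \text{ for every $t\in\R$}.
\end{equation}

Cut $[c_0,c_r]$ at the points $c_i$ and at the midpoints between consecutive ones. Each piece $I$ has exactly one endpoint $c$ among the $c_i$, and $g$ has no zero on $I\setminus\{c\}$. Both $K$ and $A'$ are bounded and $(\cQ\cup\{G'\})$-closed, so
\[
\HH_*(K_I,K_c)=0\quad\text{and}\quad\HH_*(A'_I,A'_c)=0 .
\]
Since $A_I=A'_I\cup A_c$ and $A'_I\cap A_c=A'_c$, excision gives $\HH_*(A_I,A_c)=0$. By the five lemma, $h_p(I)\cong h_p(c)=0$ for $p\le q$.

If two closed intervals $I,J$ meet in a single point $t$, the Mayer--Vietoris sequence
\[
h_p(I)\oplus h_p(J)\longrightarrow h_p(I\cup J)\longrightarrow h_{p-1}(t)
\]
is exact, and its last term vanishes for $p\le q$ by \eqref{eqn:points}. Joining the pieces one at a time, we obtain $\HH_p(K_y,A_y)=h_p([c_0,c_r])=0$ for $p\le q$.
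\end{proof}

\section{Algorithms and proofs of Theorems~\ref{thm:main} and~\ref{thm:skeleton}}
\label{sec:algorithms}

\subsection{Algorithm for computing a skeleton}
The recursion of Proposition~\ref{prop:step} is carried out on non-negative polynomials, for which sums and products give intersections and unions of zero sets.

\begin{algorithm}[H]
\caption{(Skeleton)}
\label{alg:skeleton}
\begin{algorithmic}[1]
\INPUT $\cQ$ and $m$ as in Theorem~\ref{thm:skeleton}.
\OUTPUT A polynomial whose zero set is an $m$-skeleton over $\R^0$.
\PROCEDURE
\State $G_{k,q}\leftarrow0$ for $0\le q\le m$, and $G_{j,-1}\leftarrow1$ for $0\le j\le k$.
\For{$j=k,k-1,\ldots,1$}
\State For $0\le q\le m$, compute a discriminant $g_{j,q}$ of $\cQ\cup\{G_{j,q-1}\}$ over $\R^j$.
\State Find $c\in\mathbb{Z}^{j-1}$ such that the top-degree form of $\prod_qg_{j,q}$ is non-zero at $(c,1)$. Substitute $X_i+c_iX_j$ for $X_i$, $i<j$, in $\cQ$ and in all the $G_{j,q}$ and $g_{j,q}$.\label{line:shear}
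\State For $0\le q\le m$, set $G_{j-1,q}\leftarrow G_{j,q-1}\,(G_{j,q}+g_{j,q}^2)$.
\EndFor
\State \Return $G_{0,m}$, written in the original coordinates.
\COMPLEXITY $(sd)^{k^{O(m)}}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness]
Let $Z_{j,q}$ be the zero set of $G_{j,q}$. We show by descending induction on $j$ that $Z_{j,-1}\subset Z_{j,0}\subset\cdots\subset Z_{j,m}$ and that $Z_{j,q}$ is a $q$-skeleton over $\R^j$. This is clear for $j=k$.

The substitution in line~\ref{line:shear} permutes the fibers of $\pi_j$ and maps segments of $\R^j$ to segments. So it preserves both skeleta and discriminants over $\R^j$. After it, every $g_{j,q}$ has a non-zero constant leading coefficient in $X_j$. All the $G_{j,q}$ are non-negative, so
\[
Z_{j-1,q}=Z_{j,q-1}\cup\bigl(Z_{j,q}\cap\{g_{j,q}=0\}\bigr).
\]
By Proposition~\ref{prop:step}, this is a $q$-skeleton over $\R^{j-1}$. Moreover $Z_{j,q-1}\subset Z_{j-1,q}\subset Z_{j,q}$ for $0\le q\le m$, so the new skeleta are again nested.
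\end{proof}

\begin{proof}[Complexity analysis]
Let $\delta_{-1}=sd$, and let $\delta_q$ be the maximum of $\delta_{q-1}$ and the degrees of the $G_{j,q}$, $0\le j\le k$. The substitutions do not change degrees. By Proposition~\ref{prop:disc}, $\deg g_{j,q}\le\delta_{q-1}^{\,k^{O(1)}}$ for every $j$. Also
\[
\deg G_{j-1,q}\le\delta_{q-1}+\max(\deg G_{j,q},\,2\deg g_{j,q}).
\]
Iterating over $j$ gives $\delta_q\le k\delta_{q-1}+2\max_j\deg g_{j,q}\le\delta_{q-1}^{\,k^{O(1)}}$. Hence $\delta_m\le(sd)^{k^{O(m)}}$. The $k(m+1)$ discriminants, the grid searches for $c$, and the arithmetic on polynomials in $k$ variables cost $((m+1)\delta_m)^{k^{O(1)}}=(sd)^{k^{O(m)}}$ in total.
\end{proof}

This proves Theorem~\ref{thm:skeleton}.

\begin{remark}
\label{rem:BP}
For bounded $K$, the nested sets $K\cap Z_{0,q}$ have the dimensions and relative homology required in \cite[Conjecture 1]{BP}, and they are computed within the time conjectured there. Our bound on their descriptions is $(sd)^{k^{O(q)}}$, which is weaker than the conjectured $(sd)^{O(k^{q+1})}$.
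\end{remark}

\subsection{Lowering the ambient dimension}
The following is the usual general position argument.

\begin{lemma}
\label{lem:embed}
Let $Z\subset\R^k$ be the zero set of a polynomial over $\D$ of degree at most $\delta$, where $\delta\ge2$, and suppose $\dim Z\le m\le k+1$. A linear map $L:\R^k\to\R^{2m+1}$ that has integer coefficients and is injective on $Z$ can be computed with complexity $\delta^{k^{O(1)}}$.
\end{lemma}

\begin{proof}
For $u\in\R^{2m+1}$, let $L_u(x)$ have coordinates $\sum_{i=1}^k x_iu_r^{i-1}$, $1\le r\le 2m+1$. If $x\ne x'$ and $L_u(x-x')=0$, then each $u_r$ is a root of the non-zero polynomial $\sum_i(x_i-x_i')T^{i-1}$. Hence
\[
\{(x,x',u)\mid x,x'\in Z,\ x\ne x',\ L_u(x-x')=0\}
\]
has finite fibers over $Z\times Z$, and so has dimension at most $2m$. Its projection to the $u$-space therefore has empty interior. By (F1) we compute a non-zero polynomial vanishing on this projection. We then find an integer point $u$ at which it does not vanish, and take $L=L_u$.
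\end{proof}

\subsection{Computing the barcodes}
Semi-algebraic subsets of $\R^k$ have no homology in dimensions above $k$, so we may assume $\ell\le k$.

\begin{algorithm}[H]
\caption{(Barcodes)}
\label{alg:barcode}
\begin{algorithmic}[1]
\INPUT $\cP$, $\phi$, $P$ and $\ell\le k$ as in Theorem~\ref{thm:main}.
\OUTPUT $\cB_p(S,P)$ for $0\le p\le\ell$.
\PROCEDURE
\State Compute a discriminant of $\cP\cup\{T-P\}\subset\D[T,X_1,\ldots,X_k]$ over the $T$-axis, and multiply it by $T$ to obtain $g$.\label{line:g}
\State By (F3), compute the roots $t_0<\cdots<t_N$ of the elements of $\Der(g)$, and $\Der(g)$-closed formulas $\theta_i(T)$ defining $(-\infty,t_i]$. Put $t_{N+1}=\infty$. The set $S_i=S_{P\le t_i}$ is defined by $\phi\wedge\theta_i(P)$.\label{line:roots}
\State Call Algorithm~\ref{alg:skeleton} with $\cQ=\cP\cup\{h(P)\mid h\in\Der(g)\}$ and $m=\ell+1$. Let $Z$ be the zero set of its output.\label{line:skeleton}
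\State Compute $L:\R^k\to\R^{2\ell+3}$ by Lemma~\ref{lem:embed}, and formulas for the sets $W_i=L(S_i\cap Z)$ by (F1).\label{line:embed}
\State Triangulate $W_0\subset\cdots\subset W_N$ by (F2).\label{line:triangulate}
\State For $p\le\ell$ and $0\le i\le j\le N$, compute the rank $\beta_p^{i,j}$ of $\HH_p(W_i)\to\HH_p(W_j)$. Put $\beta_p^{i,j}=0$ if $i=-1$ or $j=N+1$.\label{line:ranks}
\State For $p\le\ell$ and $0\le i<j\le N+1$, put $(t_i,t_j,\mu)$ in $\cB_p(S,P)$ if
\[
\mu=\beta_p^{i,j-1}-\beta_p^{i,j}-\beta_p^{i-1,j-1}+\beta_p^{i-1,j}
\]
is positive.\label{line:output}
\COMPLEXITY $(sd)^{k^{O(\ell)}}$.
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of correctness]
The polynomial $g$ is still a discriminant; the factor $T$ only ensures that it has a root. The graph $\Gamma=\{(P(x),x)\mid x\in S\}$ is bounded and $(\cP\cup\{T-P\})$-closed, and $S_{P\le t}$ is homeomorphic to $\Gamma_{(-\infty,t]}$ by $x\mapsto(P(x),x)$. For $t_i<t<t_{i+1}$, excision and Definition~\ref{def:disc} give
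\[
\HH_*(S_{P\le t},S_i)\cong\HH_*(\Gamma_{[t_i,t]},\Gamma_{t_i})=0 .
\]
For $t<t_0$, choose $a<t$ below all values of $P$ on $S$. Then $\HH_*(S_{P\le t})\cong\HH_*(\Gamma_{[a,t]},\Gamma_a)=0$. Thus $V_t=\HH_p(S_{P\le t})$ vanishes for $t<t_0$, and the maps $\iota^{a,b}$ are isomorphisms within each interval $[t_i,t_{i+1})$.

Each $S_i$ is bounded and $\cQ$-closed. By Theorem~\ref{thm:skeleton}, $\HH_p(S_i,S_i\cap Z)=0$ for $p\le\ell+1$, so $\HH_p(S_i\cap Z)\to\HH_p(S_i)$ is an isomorphism for $p\le\ell$. The map $L$ is continuous and injective on the closed and bounded set $S_i\cap Z$, so it is a semi-algebraic homeomorphism onto $W_i$. All these maps commute with the inclusions. Hence $\beta_p^{i,j}$ is the rank of $\iota^{t_i,t_j}$ for $0\le i\le j\le N$.

The rest is standard linear algebra \cite{EH,ZC}. The sequence $V_{t_0}\to\cdots\to V_{t_N}$ is a direct sum of interval modules. So $(V_t)_{t\in\R}$ is a finite direct sum of modules equal to $\Q$ on some $[t_i,t_j)$, with identity maps, and to $0$ elsewhere. The multiplicities of Definition~\ref{def:barcode} are additive under direct sums, and for the module supported on $[a,b)$ the only non-zero one is $\mu_p^{a,b}=1$. Therefore $\cB_p(S,P)$ lists the summands with their multiplicities. Finally, $\beta_p^{i,j}$ counts the summands $[a,b)$ with $a\le t_i$ and $b>t_j$. By inclusion--exclusion, the number $\mu$ in line~\ref{line:output} counts the summands $[t_i,t_j)$.
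\end{proof}

\begin{proof}[Complexity analysis]
Lines~\ref{line:g} and~\ref{line:roots} cost $(sd)^{k^{O(1)}}$. This also bounds $N$ and the number and degrees of the polynomials in $\cQ$. By Theorem~\ref{thm:skeleton}, the cost of line~\ref{line:skeleton} and the degree of its output are at most some $\delta=(sd)^{k^{O(\ell)}}$. Line~\ref{line:embed} involves $O(k)$ variables and costs $\delta^{k^{O(1)}}$. Line~\ref{line:triangulate} takes place in $\R^{2\ell+3}$, so it raises this bound to the power $2^{O(\ell)}\le k^{O(\ell)}$. The last two lines are polynomial in $N$ and the size of the complex. The total is $(sd)^{k^{O(\ell)}}$.
\end{proof}

This proves Theorem~\ref{thm:main}.

\section{Future work and open problems}
\label{sec:future}
\begin{enumerate}[1.]
\item When $\ell$ is comparable to $k$, both the nested discriminants and the final triangulation have doubly exponential bounds. The question of computing the whole barcode with singly exponential complexity, raised in \cite{BK}, is not settled by our method.
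\item It would be interesting to reach the sharper bound of \cite{BP} mentioned in Remark~\ref{rem:BP}.
\item One skeleton serves all bounded $\cQ$-closed sets at once. Can this be used to shorten the proof of the multi-parameter theorem of \cite{BB}?
\end{enumerate}

\end{document}
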